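# A one-page proof of the Gabrys–Milenkovic reconstruction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabrys and Milenkovic showed that data can be efficiently encoded into binary strings of length $n$ that are recoverable from their substrings of length $L$. The cost is two bits when $L\ge 2\log n+4$, and $o(n)$ bits when $L\ge(1+\varepsilon)\log n$. We derive both statements, including the encoder and decoder, from one counting identity. The encoder writes each bit once and never creates a repeat. Its redundancy is at most $8n^2/2^L$, the order given non-constructively by the Lovász local lemma. The same argument proves their two theorems on noisy spectra.

## 1. Introduction

Strings are binary and logarithms are to base 2. A *$k$-window* of a string is a substring of $k$ consecutive bits. The *$L$-spectrum* is the multiset of all $L$-windows. A string is *$k$-repeat-free* if its $k$-windows, overlapping or not, are pairwise distinct.

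An *$L$-reconstruction code* is a set $C\subseteq\{0,1\}^n$ whose members have distinct $L$-spectra. Its redundancy is $n-\log|C|$ and its rate is $(\log|C|)/n$. Let $R(n,L)$ be the largest possible rate. Throughout, $2\le L\le n$.

The main theorem of Gabrys and Milenkovic [1] gives efficiently encodable and decodable $L$-reconstruction codes in two regimes.

* **(A)** For $L\ge 2\log n+4$, the redundancy is two bits.
* **(B)** For $L\ge\log n+2\log\log n+8$, the rate tends to 1. In particular, $R(n,\lceil(1+\varepsilon)\log n\rceil)\to1$ for every $\varepsilon>0$.

### Earlier proofs

The proof in [1] repeatedly replaces a repeated window by a pointer. A replacement can create new repeats. Part (B) needs a second algorithm, with run-length precoding, markers and a prescribed order of replacement.

The simplest earlier proof I know of the limit in (B) is due to Elishco, Gabrys, Yaakobi and Médard [2] and to Yehezkeally and Polyanskii [3]. It applies the quantitative Lovász local lemma and gives redundancy $O(n^2/2^L)$, but no encoder.

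Encoders into repeat-free strings appear in [2], and were improved by Yehezkeally, Bar-Lev, Marcovich and Yaakobi [4]. They follow repeat replacement with an expansion phase. The encoder of [4] needs $L\ge\log n+3\log\log n+O(1)$, and has redundancy $O(n^{1-\varepsilon/3})$ at $L=(1+\varepsilon)\log n$, for $0<\varepsilon<1$.

For regime (A), Bar-Lev, Kobovich, Leitersdorf and Yaakobi [5] give a simple replacement encoder with one redundant bit. Its running time is bounded on average.

### What is new

**Theorem 1.** *Suppose that $8nL\le 2^L$. There is an $L$-reconstruction code of length $n$ with redundancy at most*
$$8n^2/2^L .$$
*Every codeword is $(L-1)$-repeat-free, and is determined by its $L$-spectrum among all binary strings. Encoding and decoding are deterministic and take $O(n^2L)$ operations on $O(L)$-bit words in the worst case.*

This contains both (A) and (B), with better parameters.

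* If $L\ge2\log n+3$, then $2^L\ge8n^2\ge8nL$, and the redundancy is at most **one bit**.
* If $L\ge\log n+\log\log n+5$, then $n\ge L\ge6$. Since $2^L/L$ is increasing,
$$\frac{2^L}{L}\ge\frac{32\,n\log n}{\log n+\log\log n+5}\ge8n .$$
The redundancy is at most $n/(4\log n)$, so **the rate tends to 1**. For $L\ge(1+\varepsilon)\log n$ and large $n$, it is at most $8n^{1-\varepsilon}$.

The main contribution is the proof. It treats both regimes at once and uses no local lemma, pointers, markers, precoding or padding. I also know of no earlier polynomial-time encoder with redundancy $O(n^2/2^L)$ in regime (B).

Two known ideas enter. The first is the weight $\Phi$ below, which is Miller's [6]. Pavlov [7] used Miller's method to obtain exponential growth bounds. Rosenfeld and Shen [8] used it, with the same condition on $\beta$, to construct a single sequence whose repeats are far apart. The second is Cover's enumerative coding [9], which is known to tolerate approximate counts [10]. The new step is to use $1-\Phi$, rescaled, in place of Cover's counts. No result from these papers is assumed.

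## 2. The proof

**Lemma 2.** *Let $k\ge1$ and $\beta>0$ satisfy $n\beta^{1-k}\le2-\beta$. The rule below maps the integers $M$ with $0\le M<\beta^n$ injectively to $k$-repeat-free strings of length $n$.*

*Proof.* For a string $x$ of length $h\le n$, let $c_\ell(x)$ count the earlier occurrences of its last $\ell$ bits:
$$c_\ell(x)=\#\{\,i:\ \ell\le i<h,\ \ x_{i-\ell+1}\cdots x_i=x_{h-\ell+1}\cdots x_h\,\}.$$
In particular, $c_0(x)=h\le n$. Each earlier occurrence of the last $\ell-1$ bits is followed in $x$ by either a 0 or a 1. Hence
$$c_\ell(x0)+c_\ell(x1)=c_{\ell-1}(x)\qquad(1\le\ell\le k,\ \ h<n).\tag{1}$$

Define
$$\Phi(x)=\sum_{\ell=1}^k\beta^{\ell-k}c_\ell(x),\qquad W(x)=\beta^{\,n-|x|}\bigl(1-\Phi(x)\bigr).$$
Think of $W(x)$ as a cautious estimate of the number of repeat-free completions of $x$. By (1) and the hypothesis,
$$\Phi(x0)+\Phi(x1)=\sum_{\ell=0}^{k-1}\beta^{\ell+1-k}c_\ell(x)\le n\beta^{1-k}+\beta\Phi(x)\le2-\beta+\beta\Phi(x).$$
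Subtracting from 2 and multiplying by $\beta^{n-h-1}$ gives
$$W(x0)+W(x1)\ge W(x).\tag{2}$$

> **Encoder.** Start with $x$ empty and $r=M$. Repeat $n$ times: if $r<W(x0)$, append 0 to $x$; otherwise subtract $W(x0)$ from $r$ and append 1 to $x$.

The inequalities $0\le r<W(x)$ hold at the start, when $W(x)=\beta^n$. By (2), every step preserves them, whatever the sign of $W(x0)$.

So every prefix of the output has $W>0$, and therefore $c_k\le\Phi<1$. Thus no $k$-window equals an earlier one.

At the end, $0\le r<W(x)\le1$. The integer $M$ is therefore the total amount subtracted, rounded up:
$$M=\Bigl\lceil\ \sum_{j:\,x_j=1}W(x_1\cdots x_{j-1}0)\Bigr\rceil .\tag{3}$$
This formula is the decoder. ∎

**Proof of Theorem 1.** Take $k=L-1$, $\eta=4n/2^L$ and $\beta=2(1-\eta)$. Since $L\eta\le\frac12$, Bernoulli's inequality gives $(1-\eta)^{k-1}\ge\frac12$. Hence
$$n\beta^{1-k}\le 8n/2^L=2-\beta ,$$
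and Lemma 2 applies. Since $1-\eta\ge4^{-\eta}$ on $[0,\frac12]$, the number of codewords is at least
$$\beta^n\ge2^{\,n-2\eta n}=2^{\,n-8n^2/2^L}.$$

Reconstruction is Ukkonen's observation [11]. Regard each $L$-window as an arc from its first $k$ bits to its last $k$ bits. For a $k$-repeat-free string, these arcs form a simple directed path. Any string with the same spectrum is a walk that uses each arc once, and a simple path has only one such walk. ∎

**Running time.** For $0\le i<|x|$, store the length $\lambda_i$ of the longest common suffix of $x_1\cdots x_i$ and $x$. When a bit $b$ is appended, the new $\lambda_i$ is the old $\lambda_{i-1}+1$ if $x_i=b$, and 0 otherwise. Since $c_\ell=\#\{i:\lambda_i\ge\ell\}$, all the counts cost $O(n)$ operations per step.

The arithmetic is exact. Write $\beta=p/q$ with integers $p,q\le2^L$, and put $w_j=p^{n+k-j}q^j$ for $0\le j\le n+k$. Each $w_j$ occupies $O(n)$ words and is obtained from the previous one in $O(n)$ operations. For $|x|=h$,
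$$p^kq^n\,W(x)=w_h-\sum_{\ell=1}^kc_\ell(x)\,w_{h+k-\ell},$$
which costs $O(nL)$ operations. The encoder and the decoder (3) each need at most $n$ such values, for a total of $O(n^2L)$. The initial scaling, the final division and tracing the path all fit within this bound.

## 3. The non-constructive statements

Section 2 completes the proof of the main theorem. If only the limit in (B) is wanted, a separate and even shorter count suffices.

**Proposition 3.** $R(n,L)\ge1-L/n-2n/2^L$.

*Proof.* Let $k=L-1$. Two given $k$-windows of a uniformly random string agree with probability $2^{-k}$, as one sees by revealing the bits from left to right. The mean number of equal pairs is thus at most $n^2/2^L$. So at least $2^{n-1}$ strings have at most $s=\lfloor2n^2/2^L\rfloor$ equal pairs.

Such a string is determined by its spectrum, its first $k$ bits and $s$ hint bits. Indeed, rebuild it from left to right, crossing off $L$-windows as they are used. The next bit is ambiguous only when the current $k$-window occurs again later. This happens at most $s$ times, and one hint settles each case.

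There are therefore at least $2^{n-1-k-s}$ different spectra. Choose one string for each. ∎

Together with Theorem 1 for $L\ge2\log n+3$, this shows that $R(n,L)\to1$ whenever $L-\log n\to\infty$. Compare [12], which also considers this range.

Two further statements in [1] already have one-line proofs, recalled for completeness.

* For $L\ge2\log n+2$, the mean above is at most $\frac14$. So more than half of all strings are $(L-1)$-repeat-free, and a code with one redundant bit exists.
* There are at most $(n+1)^{2^L}$ spectra, so $R(n,L)\to0$ for $L\le(1-\varepsilon)\log n$. This is the converse that [1] quotes from Chang, Chrisnata, Ezerman and Kiah [13].

## 4. Noisy spectra

In the noisy model of [1], the decoder receives an unordered collection of $L$-windows, called *reads*, subject to three conditions.

1. Windows may be lost, but never at $G+1$ consecutive starting positions.
2. Each read has at most $t$ flipped bits.
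3. At each covered position of the string, a strict majority of the reads covering it are correct.

We assume $L\le n-G$, since otherwise every read may be lost.

**Theorem 4.** *Let $B=\sum_{i\le4t}\binom ki$. Suppose that $2^k\ge4n^2B$ and $L\ge k+2G+1$. There is a code for this model with redundancy at most $2G+2$. It can be encoded and decoded in time polynomial in $n$ and $B$.*

*Proof.* The codewords are $x=1^G0\,y\,0^G$, where $y$ has length $m=n-2G-1\ge k$.

*Encoding.* We produce $y$ by the encoder of Lemma 2, with different counts. For a partly written $y$, put $z=1^G0\,y$ and $h=|z|$. For $0\le\ell\le\min(k,|y|)$, let $c_\ell(y)$ count the pairs $(i,e)$ in which $\ell\le i<h$, the string $e\in\{0,1\}^k$ has weight at most $4t$, and
$$(z_{i-\ell+1}\cdots z_i)\oplus(z_{h-\ell+1}\cdots z_h)=e_1\cdots e_\ell .$$
For $\ell>|y|$, put $c_\ell(y)=0$.

Identity (1) still holds. A pair $(i,e)$ counted by $c_{\ell-1}(y)$ extends to $(i+1,e)$ for exactly one next bit, namely $z_{i+1}\oplus e_\ell$. Also, $\Phi$ vanishes on the empty string, and $c_0\le nB$.

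Take $\beta=2-1/n$. Bernoulli's inequality gives $\beta^j\ge2^{j-1}$ for $0\le j\le n$, so
$$nB\beta^{1-k}\le4nB/2^k\le1/n=2-\beta .$$
The proof of Lemma 2 now applies unchanged, with length $m$ and the bound $nB$ on $c_0$. It encodes at least $\beta^m\ge2^{n-2G-2}$ messages. In each codeword, every $k$-window inside $y$ is at Hamming distance more than $4t$ from every earlier $k$-window of $x$.

*Decoding.* Put $K=k+G$. Every $K$-window of $x$ except the first contains a $k$-window inside $y$. Hence any two $K$-windows of $x$ are at distance more than $4t$.

Let $a,b$ be reads and let $1\le s\le G+1$, so that $s+K\le L$. By the triangle inequality, $a_{s+1}\cdots a_{s+K}$ is within distance $2t$ of $b_1\cdots b_K$ if and only if $b$ starts exactly $s$ places after $a$.

Consecutive reads start at most $G+1$ places apart, so these tests align all the reads. Majority vote then recovers a substring of $x$ that omits at most $G$ bits at each end. Its first 0 is $x_{G+1}$, and the next $m$ bits are $y$. Formula (3), applied to $y$, gives the message. All counts can be computed by listing the at most $nB$ pairs $(i,e)$. ∎

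This contains both noisy theorems of [1].

* **Lost reads only.** Take $t=0$ and $k=\lceil2\log n\rceil+2$. We obtain redundancy $2G+2$ at $L=\lceil2\log n\rceil+2G+3$. The result in [1] is $3G+3$ at $L=2\log n+2G+4$.
* **Lost reads and substitutions.** The construction in [1] uses $L=3\widetilde L$, where $\widetilde L>G$ and $\widetilde L\ge2\log n+6t\log(\widetilde L+1)+2$. Since $B\le(k+1)^{4t}$, Theorem 4 applies with $k=\widetilde L$. It gives redundancy $2G+2$ in place of $\log\log n+2(5t+G)\log(L-1)+1$.
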